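\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\remark}{\smallskip\noindent{\it Remark.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}

\title{A short solution of the inverse Dirichlet problem\\
for the perturbed harmonic oscillator on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T_D\psi=-\psi''+x^2\psi+q(x)\psi$, $\psi(0)=0$, where $q$ is real and
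$q',xq\in L^2(\R_+)$. Chelkak and Korotyaev proved that the eigenvalues of $T_D$, the value $q(0)$
and suitably modified norming constants are global real-analytic coordinates on this space of
potentials. We give a short proof of their theorem. It needs neither the inverse problem on the
whole line nor the high-energy asymptotics of Weber functions.
\end{abstract}

\section{Introduction}

This paper concerns the operator
$$
T_D\psi=-\psi''+x^2\psi+q(x)\psi,\qquad \psi(0)=0,
$$
in $L^2(\R_+)$, with a real potential from the Hilbert space
$$
\bH_+=\{q\in L^2(\R_+):\ q',\,xq\in L^2(\R_+)\}.
$$
It describes the spherically symmetric states of a radially perturbed oscillator in $\R^3$. Which
sequences occur as its spectrum, and how can one label the potentials that share a spectrum? The
main theorem of Chelkak and Korotyaev \cite{CK}, restated below as Theorem \ref{main}, answers both
questions. Our aim is a simpler proof of it.

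On the whole line, potentials isospectral to the oscillator were studied by McKean and Trubowitz
\cite{MT} and by Levitan \cite{L}. Chelkak, Kargaev and Korotyaev \cite{CKK} characterized the
spectral data for the class $q',xq\in L^2(\R)$; see also \cite{Ch}. The proof in \cite{CK} takes two
substantial results from \cite{CKK}. One is the complete solution of the inverse problem for even
potentials. The other is a sharp second-order expansion of the decaying solution at high energy,
which rests on uniform estimates of Weber functions. The later version \cite{CK1} normalizes the
eigenfunctions differently and relies on the same expansion. We use no result of these papers.

Our proof has four ingredients.

\noindent i) Eigenvalue asymptotics. We use second-order perturbation theory in the Hermite basis.
The real difficulty is to bound the quadratic term. It is small because the matrix of $q$ varies
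slowly along its diagonals, which follows from a ladder identity and Bessel's inequality
(Lemma \ref{second}).

\noindent ii) A trace formula for $q(0)$. We obtain it from the variational principle by completing
a square.

\noindent iii) Norming constants. They need no expansion of their own: a product formula expresses
them through the Dirichlet and Neumann eigenvalues, and Taylor's formula finishes the job.

\noindent iv) One Darboux transform, which moves an eigenvalue together with its norming constant.
It gives both the invertibility of the derivative and the surjectivity of the spectral mapping. So
we need neither the gradients of the norming constants, nor their biorthogonality relations, nor
the theorem on even potentials.

Several ideas are borrowed. The general scheme (a compact perturbation of a linear isomorphism,
followed by Darboux transforms) is that of P\"oschel and Trubowitz \cite{PT}, as in \cite{CKK,CK}.
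The transform is a two-step Crum transform \cite{Cr} of the kind used in \cite{PT} to move
eigenvalues on $[0,1]$. The linear Lemmas \ref{space}, \ref{linear} and \ref{hilbert} essentially
come from \cite{CKK,Ch,CK}, and we include short proofs. The product formula is of Jost--Pais type
\cite{JP} and also appears in \cite{CK}; in \cite{CK1} its Dirichlet case is applied to norming
constants. For perturbation theory in the Hermite basis with other classes of potentials see
\cite{E,Mi}; Elton \cite{E} also works with the Laguerre form of the matrix elements. In ii), the
upper bound is the one used by Freitas and Kennedy \cite{FK}, who suggest a variational route to
trace formulas, and the lower bound uses the relative kinetic energy of \cite{FLLS}.

\section{Main result}

We extend every $q\in\bH_+$ to an even function and put $T=-\frac{d^2}{dx^2}+x^2+q$ in $L^2(\R)$.
The eigenvalues of $T$ are simple. In increasing order they are
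$$
\la_n(q)=\la_n^0+\mu_n(q),\qquad \la_n^0=2n+1,\quad n\ge0 .
$$
Odd indices give the spectrum of $T_D$, and even indices give the Neumann spectrum on $\R_+$.
Accordingly, for a sequence $h=\{h_n\}_{n\ge0}$ we write $h^D=\{h_{2n+1}\}_{n\ge0}$ and
$h^N=\{h_{2n}\}_{n\ge0}$. We identify $h$ with the function $h(z)=\sum h_nz^n$ and denote the unit
sequences by $e_0,e_1,\dots$ Let $\ell^2_r$ be the space of real sequences with
$\|h\|^2_{\ell^2_r}=\sum(1+n)^{2r}|h_n|^2<\infty$, and let
$$
\cH=\bigl\{h:\ \sqrt{1-z}\,h(z)\in\ell^2_{3/4}\bigr\},\qquad
\|h\|_\cH=\bigl\|\sqrt{1-z}\,h(z)\bigr\|_{\ell^2_{3/4}},
$$
$$
\cS_D=\{h\in\cH:\ \la_1^0+h_0<\la_3^0+h_1<\la_5^0+h_2<\dots\}.
$$

Next we define the norming constants. For $q=0$ the equation
\begin{equation}\label{eq}
-y''+x^2y+q(x)y=\la y
\end{equation}
is solved by $\psi_+^0(x,\la)=D_{(\la-1)/2}(\sqrt2x)$, where $D_\nu$ is the Weber function. In
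general, let $\psi_+(x,\la,q)$ be the solution with $\psi_+/\psi_+^0\to1$ as $x\to+\infty$ (see
Lemma \ref{infinity}). A prime denotes $\partial/\partial x$, a dot denotes
$\partial/\partial\la$, and $\{f,g\}=fg'-f'g$. Put $w(\la)=(\psi_+^0)'(0,\la)$ and
$$
s_n(q)=-\log|\psi_+'(0,\la_{2n+1}(q),q)|,\qquad s_n^0=s_n(0),\qquad
\alpha_n=-\frac{\dot w}{w}(\la^0_{2n+1}).
$$
The modified norming constants $r(q)=\{r_n(q)\}_{n\ge0}$ are defined by
\begin{equation}\label{rdef}
s_n(q)=s_n^0+\alpha_n\mu_{2n+1}(q)+\frac{q(0)}{4(2n+1)}
+\frac12\sum_{m\ge0}\frac{\mu_{2m+1}(q)}{2(n-m)+1}+r_n(q).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{CK}}]\label{main}
(i) If $q\in\bH_+$, then $\mu^D(q)\in\cS_D$ and $r(q)\in\ell^2_{3/4}$.\\
(ii) The spectral mapping
$$
\Psi:\bH_+\to\cS_D\times\R\times\ell^2_{3/4},\qquad \Psi(q)=\bigl(\mu^D(q),\,q(0),\,r(q)\bigr),
$$
is a real-analytic isomorphism. That is, $\Psi$ is a bijection, and near each point it extends to a
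biholomorphic mapping between open sets of the complexified spaces.
\end{theorem}

\remark In \cite{CK} the numbers $s_n,\alpha_n,r_n$ carry the index $2n+1$. That paper also treats
the boundary conditions $\psi'(0)=b\psi(0)$, which we do not consider.

\smallskip
Besides textbook operator theory, the analytic inverse function theorem and the formulas for special
functions displayed below, we quote two classical results. Let $\vp(x,\la,q)$ be the solution of
\eqref{eq} with $\vp(0)=0$, $\vp'(0)=1$.

\smallskip\noindent (U) Marchenko's uniqueness theorem (\cite{M}, see also \cite{GS}). A real
continuous potential on $[0,\infty)$ which is bounded below is determined by the spectral measure of
its Dirichlet operator. When the spectrum is discrete, this measure has the mass
$\|\vp(\cdot,\la)\|^{-2}_{L^2(\R_+)}$ at each eigenvalue $\la$.

\smallskip\noindent (A) A locally bounded mapping from an open subset of a complex Hilbert space to
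the complexification of $\ell^2_r$ is analytic if all its coordinates are analytic
\cite[Appendix A]{PT}.

\smallskip
Section 3 deals with the eigenvalues and the trace formula. Section 4 deals with the norming
constants and contains the proof of Theorem \ref{main}. Two standard facts about $\psi_+$, used only
in Section 4, are proved in the Appendix.

\section{Preliminaries and asymptotics of eigenvalues}

We write $(f,g)=\int_\R fg\,dx$ and $(f,g)_+=\int_{\R_+}fg\,dx$, without conjugation, and
$\|\cdot\|$ for the norm in $L^2(\R)$. The complexification of $\bH_+$ is $\bH_{+\C}$. It is
continuously embedded in $L^1\cap L^\infty$.

Let $\psi_n$ be the Hermite functions, that is, the normalized eigenfunctions of $T$ for $q=0$. They
satisfy $|\psi_{2n}(0)|\asymp(n+1)^{-1/4}$, $|\psi'_{2n+1}(0)|\asymp(n+1)^{1/4}$ and the following
identities (see \cite[Ch.~10]{B} and \cite[7.377]{GR}):
\begin{gather}
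x\psi_n-\psi_n'=\sqrt{2n+2}\,\psi_{n+1},\qquad x\psi_n+\psi_n'=\sqrt{2n}\,\psi_{n-1},\label{ladder}\\
\sum_{n\ge0}z^n\psi_n(x)\psi_n(y)=\frac1{\sqrt{\pi(1-z^2)}}
\exp\frac{4xyz-(x^2+y^2)(1+z^2)}{2(1-z^2)},\qquad|z|<1,\label{mehler}\\
\int_\R e^{\pm i\xi x}\psi_n(x)\psi_{n+j}(x)\,dx=(\pm i)^j\cL_n^j(\xi^2/2),\qquad
\xi>0,\ j\ge0.\label{laguerre}
\end{gather}
Here $\cL_n^j(s)=\sqrt{n!/(n+j)!}\;s^{j/2}e^{-s/2}L_n^j(s)$ are the Laguerre functions. For each
fixed $j$ they are orthonormal in $L^2(\R_+)$. The spaces $\bH_+$ and
$\bH_+^0=\{f\in\bH_+:f(0)=0\}$ are the form domains of the Neumann and Dirichlet oscillators. Hence
we have linear isomorphisms
\begin{equation}\label{bases}
\bH_+\to\ell^2_{1/2},\ \ f\mapsto\{(f,\psi_{2n})_+\};\qquad
\bH_+^0\to\ell^2_{1/2},\ \ f\mapsto\{(f,\psi_{2n+1})_+\}.
\end{equation}

Since $\ell^2_{3/4}\subset\ell^1$, Young's inequality shows that multiplication of generating
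functions is continuous in $\ell^2_{3/4}$. This algebra contains $\sqrt{1\pm z}$, whose coefficients
are $O(n^{-3/2})$. For $h\in\cH$ put
$$
f_h=\sqrt{1-z}\,h,\qquad \tau_h=h^N-h^D,\qquad \omega(h)=f_h(1),
$$
and let $\cH_0=\ker\omega$. Then $\ell^2_{3/4}$ is continuously embedded in $\cH_0$.

\begin{lemma}\label{space}
(i) If $h\in\cH$, then $h_n=\omega(h)(\pi(n+1))^{-1/2}+O\bigl((n+1)^{-2/3}\|h\|_\cH\bigr)$.\\
(ii) The mapping $h\mapsto(h^D,\tau_h)$ is a linear isomorphism of $\cH$ onto
$\cH\times\ell^2_{3/4}$, and $f_h(-1)=\sqrt2\,\tau_h(1)$.\\
(iii) The pairs $(h,h(1))$, where $h$ is a finite sequence, are dense in $\cH_0\times\R$.
\end{lemma}

\begin{proof}
Write $f=f_h$ and $\tau=\tau_h$.

(i) The coefficients of $(1-z)^{-1/2}$ are $E_n=(\pi(n+1))^{-1/2}+O((n+1)^{-3/2})$, and
$$
h_n-\omega(h)E_n=\sum_{k\le n/2}(E_{n-k}-E_n)f_k+\sum_{n/2<k\le n}E_{n-k}f_k-E_n\sum_{k>n/2}f_k .
$$
In the first sum $E_{n-k}-E_n=O(kn^{-3/2})$. By the Cauchy--Schwarz inequality, each of the three
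terms is $O(n^{-3/4}\log^{1/2}n)\,\|h\|_\cH$.

(ii) Let $g=\sqrt{1-z}\,h^D$. From $h(z)=\tau(z^2)+(1+z)h^D(z^2)$ we get
$$
f(z)=\sqrt{1-z}\,\tau(z^2)+\sqrt{1+z}\,g(z^2).
$$
Conversely, $zg(z^2)$ and $-z\tau(z^2)$ are the odd parts of $\sqrt{1+z}\,f(z)$ and
$\sqrt{1-z}\,f(z)$. So $f\mapsto(g,\tau)$ is an isomorphism of $\ell^2_{3/4}$ onto
$\ell^2_{3/4}\times\ell^2_{3/4}$. For the last assertion put $z=-1$.

(iii) Polynomials divisible by $1-z$ are dense in $\{f\in\ell^2_{3/4}:f(1)=0\}$. Hence the sequences
$h=\sqrt{1-z}\,P(z)$, with $P$ a polynomial, are dense in $\cH_0$. Such an $h$ lies in
$\ell^2_{3/4}$ and has $h(1)=0$, so its truncations give pairs tending to $(h,0)$. Thus the closure
in question is a linear space containing $\cH_0\times\{0\}$. It also contains $(e_0,1)$.
\end{proof}

Put $V_{nm}(f)=(f\psi_n,\psi_m)$ and $V_{nm}=V_{nm}(q)$. Since $q$ is even, $V_{nm}=0$ for odd
$n-m$. The first two terms of the perturbation series for $\mu_n$ are
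$$
\hat q_n=V_{nn},\qquad b_n=\sum_{m\ne n}\frac{V_{nm}^2}{2(n-m)} .
$$

\begin{lemma}\label{linear}
The mapping $q\mapsto\hat q$ is a linear isomorphism of $\bH_+$ onto $\cH$, and
$2\tau_{\hat q}(1)=q(0)$.
\end{lemma}

\begin{proof}
Apply \eqref{mehler} at the points $(x,x,z)$ and $(\sqrt2x,0,\sqrt{-z})$. This gives
$$
\sqrt{1-z}\,\sum_{n\ge0}z^n\psi_n^2(x)=\frac{1}{\sqrt{\pi(1+z)}}\,e^{-x^2\frac{1-z}{1+z}}
=\sum_{k\ge0}(-z)^k\psi_{2k}(0)\psi_{2k}(\sqrt2x).
$$
So the $k$-th coefficient of $f_{\hat q}$ is
$(-1)^k\psi_{2k}(0)\int_\R q(x)\psi_{2k}(\sqrt2x)\,dx$. The first assertion now follows from
\eqref{bases}, because a dilation is an automorphism of $\bH_+$. The Gaussian in the middle has mass
$(1-z)^{-1/2}$ and concentrates at $x=0$ as $z\downarrow-1$. Hence $f_{\hat q}(-1)=q(0)/\sqrt2$, and
Lemma \ref{space} (ii) gives the second assertion.
\end{proof}

Let $q$ range over a ball in $\bH_{+\C}$. Then $|q|$ is bounded in $\bH_+$, and Lemmas \ref{linear}
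and \ref{space} (i) apply to it. Together with Parseval's identity they give
\begin{equation}\label{basic}
\int_\R|q|\psi_n^2\,dx\le\frac C{\sqrt{n+1}},\qquad
\sum_m|V_{nm}|^2=\|q\psi_n\|^2\le\frac C{\sqrt{n+1}} .
\end{equation}
The first bound implies $|V_{nm}|\le C(n+1)^{-1/4}(m+1)^{-1/4}$. We shall also use the elementary
estimate
\begin{equation}\label{sum}
\sum_{m\ge0}\frac{(m+1)^{-1/2}}{1+|m-n|}=O(n^{-1/2}\log n),\qquad n\to\infty .
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{second}
The sequence $\{b_n\}$ is bounded in $\ell^2_{4/5}$ as $q$ ranges over a ball in $\bH_{+\C}$.
\end{lemma}

\begin{proof}
We need three properties of the matrix elements:
\begin{gather}
\sum_{n\le2N}\sum_m|V_{nm}(f)|^2\le C\sqrt N\,\|f\|^2,\label{HS}\\
\sum_{k\ge0}|V_{k,k+j}(f')|^2\le C\|f\|\,\|f'\|,\label{bessel}\\
\sqrt{(n+1)(m+1)}\,V_{n+1,m+1}(f)-\sqrt{nm}\,V_{n-1,m-1}(f)=V_{nm}\bigl((xf)'\bigr).\label{shift}
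\end{gather}
Here $f\in L^2(\R)$ in the first line, $f\in H^1(\R)$ has compact support in the other two, and $C$
is an absolute constant.

Formula \eqref{mehler} with $x=y$, $z=1-1/N$ gives $\sum_{n\le2N}\psi_n^2\le C\sqrt N$ for $N\ge2$,
and \eqref{HS} follows by Parseval's identity. Next, let $F$ be the unitary Fourier transform of
$f$. By \eqref{laguerre},
$$
V_{k,k+j}(f')=\frac1{\sqrt{2\pi}}\int_0^\infty\bigl(i^{j+1}F(\xi)+(-i)^{j+1}F(-\xi)\bigr)\,
\cL_k^j(\xi^2/2)\,\xi\,d\xi .
$$
Bessel's inequality in $L^2(\R_+,\xi\,d\xi)$ bounds the sum in \eqref{bessel} by
$C\int_\R|\xi||F|^2d\xi\le C\|f\|\|f'\|$. Finally, by \eqref{ladder} the left side of \eqref{shift}
equals $-\int_\R xf\,(\psi_n\psi_m)'dx$, and we integrate by parts.

Now let $N\ge64$, $N\le n<2N$ and $M=N^{5/6}$, so that $M\le N/2$. By \eqref{basic}, the terms of
$b_n$ with $|m-n|>M$ contribute $O(N^{-4/3})$. In the remaining sum we pair $m=n-j$ with $m=n+j$ and
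factor the difference of squares. The Cauchy--Schwarz inequality and \eqref{basic} give
\begin{equation}\label{paired}
|b_n|^2\le CN^{-8/3}+CN^{-1/2}\sum_{0<j\le M}\frac{|\Delta_{nj}(q)|^2}{j^2},\qquad
\Delta_{nj}(f)=V_{n,n+j}(f)-V_{n-j,n}(f),
\end{equation}
where only even $j$ occur. We claim that for $1\le J\le M$
\begin{equation}\label{block}
\sum_{N\le n<2N}\ \sum_{J\le j<2J,\ j\le M}\frac{|\Delta_{nj}(q)|^2}{j^2}\le CN^{-7/6}.
\end{equation}

Put $R=M/J\ge1$. Split $q=q_1+q_2$ with $q_1(x)=q(x)\chi(x/R)$, where $\chi\in C_0^\infty(\R)$ is a
fixed even function equal to $1$ on $[-1,1]$. Then $q_1$ is bounded in $\bH_{+\C}$, and
$$
\|q_2\|\le C/R,\qquad \|xq_1\|\le C,\qquad \|(xq_1)'\|\le CR .
$$
By \eqref{HS}, the sum \eqref{block} for $q_2$ is at most $C\sqrt N(RJ)^{-2}=CN^{-7/6}$.

For $q_1$ we use \eqref{shift} with the indices $k+1$, $k+j+1$, where $N/2\le k\le2N$. Both square
roots are at least $N/2$, and they differ by at most $2$, since $j\le k$. Also
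$V_{k,k+j}(q_1)=O(N^{-1/2})$. Therefore
$$
|V_{k+2,k+j+2}(q_1)-V_{k,k+j}(q_1)|\le\frac CN\Bigl(\bigl|V_{k+1,k+j+1}\bigl((xq_1)'\bigr)\bigr|
+N^{-1/2}\Bigr).
$$
By \eqref{bessel}, the $\ell^2$-norm of these differences over $N/2\le k\le2N$ is at most
$C\sqrt R/N$. Now $\Delta_{nj}(q_1)$ is the sum of $j/2$ of them, namely those with
$k=n-j,n-j+2,\dots,n-2$. Hence $\sum_n|\Delta_{nj}(q_1)|^2\le Cj^2R/N^2$, and the sum \eqref{block}
for $q_1$ is at most $CJR/N^2=CN^{-7/6}$. This proves \eqref{block}.

Summing over $J=1,2,4,\dots$ and using \eqref{paired}, we obtain
$\sum_{N\le n<2N}|b_n|^2\le CN^{-5/3}\log N$. Since $8/5<5/3$, we may multiply by $N^{8/5}$ and sum
over dyadic $N$. The $b_n$ with $n<64$ are bounded by \eqref{basic}.
\end{proof}

\begin{theorem}\label{eigen}
(i) The mapping $q\mapsto\rho(q)=\mu(q)-\hat q$ is real-analytic from $\bH_+$ to $\ell^2_{4/5}$. In
particular, $\mu:\bH_+\to\cH$ is real-analytic.\\
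(ii) Every $q\in\bH_+$ satisfies $q(0)=2\sum_{n\ge0}(\mu_{2n}(q)-\mu_{2n+1}(q))$.
\end{theorem}

\begin{proof}
(i) Let $q$ range over a ball in $\bH_{+\C}$ centered at $0$, and let $n\ge n_0$, where $n_0$ is
large and depends only on the ball. Suppose that $T\psi=\la\psi$, where $\psi\ne0$,
$\la=\la_n^0+\nu$ and $|\nu|\le1$. With $c=(\psi,\psi_n)$, this equation reads
$$
\psi=c\psi_n+B\psi,\qquad c\nu=(q\psi,\psi_n),\qquad\text{where}\quad
Bu=\sum_{m\ne n}\frac{(qu,\psi_m)}{\la-\la_m^0}\,\psi_m .
$$
We use the seminorm $\|u\|_q=(\int_\R|q||u|^2dx)^{1/2}$. By \eqref{basic} and \eqref{sum},
$$
\|Bu\|_q\le\sum_{m\ne n}\frac{\|\psi_m\|_q^2}{|m-n|}\,\|u\|_q\le Cn^{-1/2}\log n\,\|u\|_q
\le\tfrac12\|u\|_q .
$$
If $c=0$, this forces $q\psi=0$ and then $\psi=B\psi=0$. So we may take $c=1$. Then
$\|\psi\|_q\le2\|\psi_n\|_q$, whence $\nu=O(n^{-1/2})$. Substituting
$\psi=\psi_n+B\psi_n+B^2\psi$, we find
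\begin{equation}\label{expansion}
\nu=\hat q_n+\sum_{m\ne n}\frac{V_{nm}^2}{2(n-m)+\nu}+(qB^2\psi,\psi_n)
=\hat q_n+b_n+O(n^{-3/2}\log^2n).
\end{equation}
Indeed, removing $\nu$ from the denominators costs at most
$|\nu|\sum_{m\ne n}|V_{nm}|^2(n-m)^{-2}=O(n^{-3/2})$.

Since $\nu=O(n^{-1/2})$, the circle $|\la-\la_n^0|=1$ carries no spectrum for any $q$ in the ball.
The Riesz projection for this circle is therefore analytic in $q$ and has rank one, as it does for
$q=0$. So the circle encloses exactly one eigenvalue, and this eigenvalue is analytic in $q$. For
real $q$ it is $\la_n(q)$, by the continuity of $t\mapsto\la_n(tq)$. The eigenvalues with $n<n_0$
are simple at a real potential, hence analytic near it. By \eqref{expansion} and Lemma \ref{second},
$\rho$ is bounded in $\ell^2_{4/5}$ on a complex neighborhood of this potential. Now apply (A).

(ii) By Lemma \ref{linear}, it is enough to show that $\sum\rho_n=0$ when $n$ runs over the indices
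of one parity. We restrict $T$ to functions of this parity and keep only such indices. Let $P$ be
the spectral projection of $T$ for the eigenvalues $\la_n$, $n<K$. Let $P_0$ be the same projection
for $q=0$, and put $X=P-P_0$. By the variational principle for sums of eigenvalues,
$$
S_K:=\sum_{n<K}\rho_n=\Tr TP-\Tr TP_0\le0 .
$$
On the other hand, $\Tr X=0$. Also $(X\psi_n,\psi_n)$ equals $-\|X\psi_n\|^2$ for $n<K$ and
$\|X\psi_n\|^2$ for $n\ge K$. Hence
$$
S_K=\Tr(T-2K)X=\sum_n\Bigl(|\la_n^0-2K|\,\|X\psi_n\|^2+(X\psi_n,q\psi_n)\Bigr)
\ge-\sum_n\frac{\|q\psi_n\|^2}{4|\la_n^0-2K|} .
$$
By \eqref{basic} and \eqref{sum}, the right side tends to $0$ as $K\to\infty$.
\end{proof}

\section{The inverse problem for $T_D$}

Define
$$
(\cA h)_n=\sum_{m\ge0}\frac{h_m}{4(n-m)+2},\qquad n\ge0 .
$$
For $h\in\cH$ the series converges absolutely by Lemma \ref{space} (i). Definition \eqref{rdef}
becomes
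\begin{equation}\label{rdef2}
r_n=s_n-s_n^0-\alpha_n\mu_{2n+1}-\bigl(\cA(\mu^D+\tfrac12q(0)e_0)\bigr)_n .
\end{equation}

\begin{lemma}\label{hilbert}
The operator
$$
Lh=\bigl(h^D,\ 2\tau_h(1),\ \cA(\tau_h-\tau_h(1)e_0)\bigr)
$$
is a linear isomorphism of $\cH$ onto $\cY=\cH\times\R\times\ell^2_{3/4}$.
\end{lemma}

\begin{proof}
By Lemma \ref{space} (ii), we must show that $\cA$ maps $\{\tau\in\ell^2_{3/4}:\tau(1)=0\}$
isomorphically onto $\ell^2_{3/4}$. By \eqref{bases}, the mapping
$\tau\mapsto f=\sum_m\tau_m\psi_{2m}/\psi_{2m}(0)$ is an isomorphism of the former space onto
$\bH_+^0$, because $f(0)=\tau(1)$. Green's formula gives
$$
(\psi_{2m},\psi_{2n+1})_+=\frac{\psi_{2m}(0)\psi'_{2n+1}(0)}{4(n-m)+2},\qquad\text{so}\qquad
(f,\psi_{2n+1})_+=\psi'_{2n+1}(0)\,(\cA\tau)_n .
$$
By \eqref{bases} again, $f\mapsto\cA\tau$ is an isomorphism of $\bH_+^0$ onto $\ell^2_{3/4}$.
\end{proof}

\begin{lemma}\label{norming}
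Let $\ve_n=s_n-s_n^0-\alpha_n\mu_{2n+1}-(\cA\mu^N)_n$. Then $q\mapsto\ve(q)$ is real-analytic from
$\bH_+$ to $\ell^2_{4/5}$.
\end{lemma}

\begin{proof}
We work in a complex neighborhood of a real potential on which $\mu(q)$ is analytic and bounded in
the norm of $\cH$. For a given $n$ put
$$
\nu=\mu_{2n+1},\qquad d_m=4(n-m)+2,\qquad a_m=(\nu-\mu_{2m})/d_m .
$$
Let $k=2n+2$ and $l=2m+1$, so that $d_m=2(k-l)$. Lemma \ref{space} (i) gives $\nu=O(n^{-1/2})$ and
\begin{equation}\label{am}
\sum_m|a_m|^2\le C\sum_{l\ \rm odd}\frac{(k^{-1/2}-l^{-1/2})^2+k^{-4/3}+l^{-4/3}}{(k-l)^2}
=O(n^{-4/3}).
\end{equation}
Here we used $(k^{-1/2}-l^{-1/2})^2(k-l)^{-2}\le(kl(k+l))^{-1}$. In particular, for large $n$ the
numbers $|\nu|$ and $|a_m|$ are all at most $1/2$.

For real $q$, Lemma \ref{product} yields
$$
\psi_+'(0,\la_{2n+1},q)=w(4n+3+\nu)\prod_{m\ge0}\frac{1+a_m}{1+\nu/d_m}.
$$
Write $G(x)=\log(1+x)-x$. Since $(\cA\mu^N)_n=\sum_m(\nu/d_m-a_m)$, for large $n$ we obtain
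\begin{equation}\label{eps}
\ve_n=-\Bigl[\log\frac{w(4n+3+\nu)}{w(4n+3)}+\alpha_n\nu\Bigr]+\sum_mG(\nu/d_m)-\sum_mG(a_m).
\end{equation}
This formula continues $\ve_n$ analytically to the whole neighborhood. By \eqref{w},
$$
\frac{w(4n+3+\nu)}{w(4n+3)}=2^{\nu/4}\,\frac{\Gamma(n+\frac32+\frac\nu4)}{\Gamma(n+\frac32)}\,
\cos\frac{\pi\nu}4 .
$$
The term $\alpha_n\nu$ removes the linear part of the logarithm, and $(\log\Gamma)''=O(1/n)$ near
$n+\frac32$. So the bracket in \eqref{eps} is $-\pi^2\nu^2/32+O(n^{-3/2})$. The first sum has the
same form, because $\sum_md_m^{-2}=\pi^2/16+O(1/n)$. The two main terms cancel, and \eqref{am} gives
$\ve_n=O(n^{-4/3})$ uniformly.

The finitely many remaining $\ve_n$ are analytic and bounded on a smaller neighborhood, since
$\psi_+'(0,\la,q)$ is analytic and does not vanish at a Dirichlet eigenvalue. As
$\{(n+1)^{-4/3}\}\in\ell^2_{4/5}$, we may apply (A).
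\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (i)]
By \eqref{rdef2}, $r=\cA(\tau_\mu-\frac12q(0)e_0)+\ve$. By Theorem \ref{eigen} (ii),
$q(0)=2\tau_\mu(1)$. Hence
\begin{equation}\label{split}
\Psi(q)=L\mu(q)+(0,0,\ve(q))=L\hat q+L\rho(q)+(0,0,\ve(q))\in\cY .
\end{equation}
The eigenvalues increase strictly, so $\mu^D(q)\in\cS_D$.
\end{proof}

For part (ii) we need the Darboux transform. It will move $\Psi(q)$ along the vectors
$$
\xi_{n,c}=\bigl(e_n,\ -2,\ \cA(e_0-e_n)+(c-\alpha_n)e_n\bigr),\qquad n\ge0,\ c\in\R .
$$
By Lemma \ref{hilbert} they lie in the hyperplane $\cY_0=\cH_0\times\R\times\ell^2_{3/4}$ of $\cY$.

\begin{lemma}\label{darboux}
Fix $q\in\bH_+$, $n\ge0$ and $c\in\R$. Put $\la=\la_{2n+1}(q)$, and let $I$ be the interval of those
$t$ for which $\la_{2n-1}(q)<\la+t<\la_{2n+3}(q)$, where $\la_{-1}=-\infty$. Then for each $t\in I$
there is $p_t\in\bH_+$ with
$$
\Psi(p_t)=\Psi(q)+t\,\xi_{n,c}.
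$$
Moreover, $\|p_t-q\|_{\bH_+}=O(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\phi=\vp(\cdot,\la)=\kappa\psi_+(\cdot,\la)$, so that $|\kappa|=e^{s_n(q)}$. Put
\begin{gather*}
g=\vp(\cdot,\la+t)-\kappa e^{ct}\psi_+(\cdot,\la+t),\\
W(x)=\int_0^x\vp(\cdot,\la+t)\,\phi+e^{ct}\int_x^\infty\kappa\psi_+(\cdot,\la+t)\,\phi .
\end{gather*}
Then $W'=g\phi$, and $tW=\{g,\phi\}$ by \eqref{green}. We shall take $p=p_t=q-2(\log W)''$.

{\it Positivity of $W$.} Fix $x\ge0$. By \eqref{green2}, as the real parameter $z$ grows, the
vectors $(\vp,\vp')(x,z)$ and $(\psi_+,\psi_+')(x,z)$ turn strictly monotonically in opposite
directions (except that the first is constant if $x=0$). They are parallel exactly when $z$ is an
eigenvalue of $T_D$. So for $t\in I\setminus\{0\}$ each of them turns by less than $\pi$ between
$\la$ and $\la+t$. By \eqref{green}, neither integral in $W$ vanishes, apart from the first one at
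$x=0$. The integrals are continuous in $t$, so they keep the positive sign which they have at $t=0$.
Thus $W>0$ for all $x\ge0$ and $t\in I$.

{\it The estimate of $p-q$.} Since $g=0$ for $t=0$, the solution $f=g/t$ extends continuously to all
$t\in I$, and $W=\{f,\phi\}$. It is never proportional to $\psi_+(\cdot,\la+t)$. For $t\ne0$ this
holds because $\la+t$ is not an eigenvalue, and for $t=0$ because $W>0$. We have
$$
p=q-2tv',\qquad v=\frac{f\phi}W,\qquad \frac1v=\frac{\phi'}\phi-\frac{f'}f\quad\text{for large }x.
$$
The functions $v,v',v''$ are continuous in $(x,t)$. By Lemma \ref{infinity}, each of the two
logarithmic derivatives has the form $a=\mp x+O(1/x)$, locally uniformly in $t$. The Riccati
equation $a'=x^2+q-z-a^2$, with $z=\la$ or $z=\la+t$, gives $a'=O(1)$ and then $a''=q'+O(x)$. So
$$
1/v=-2x+O(1/x),\qquad (1/v)'=O(1),\qquad (1/v)''=O(x).
$$
It follows that $v,v''=O(1/x)$ and $v'=O(1/x^2)$. Hence $v'$ is bounded in $\bH_+$ locally uniformly
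in $t$. This proves that $p\in\bH_+$ and $\|p-q\|_{\bH_+}=O(t)$.

{\it The spectral data of $p$.} Let $t\ne0$, $\gamma=g/W$ and $u=W'/W=\gamma\phi$. From
$2g'\phi=W''-tW$ we get $2g'\phi/W=u'+u^2-t$, and therefore
$$
\gamma''=\bigl(x^2+q-\la-t-2g'\phi/W+u^2-u'\bigr)\gamma=(x^2+p-\la)\gamma .
$$
For real $z\ne\la$ put $y=\psi_+(\cdot,z,q)$, $Z(x)=\int_x^\infty y\phi$ and $\tilde y=y+\gamma Z$.
Differentiating twice and using \eqref{green}, we find
$$
\tilde y''-(x^2+p-z)\tilde y=\gamma\bigl(\{y,\phi\}+(z-\la)Z\bigr)=0 .
$$
As $x\to\infty$ we have $Z=O(y\phi)$ by Lemma \ref{infinity}, so $\gamma Z=O(uy)=o(y)$. Thus
$\tilde y=\psi_+(\cdot,z,p)$. At the origin $\gamma=t$, $\gamma'=tg'/g$, $Z=-y/(z-\la)$ and $Z'=0$.
Hence
$$
\tilde y(0)=\frac{z-\la-t}{z-\la}\,y(0),\qquad
\tilde y'(0)=y'(0)-\frac t{z-\la}\,\frac{g'(0)}{g(0)}\,y(0).
$$
The zeros of $\psi_+(0,\cdot,q)$ are simple by \eqref{norm}. So the first formula shows that the
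eigenvalue $\la$ is replaced by $\la+t$ and that the other eigenvalues stay in place. The second
formula shows that $s_m(p)=s_m(q)$ for $m\ne n$. At $z=\la+t$ it gives
$\tilde y'(0)=\{g,y\}/g(0)=(\kappa e^{ct})^{-1}$, so $s_n(p)=s_n(q)+ct$. Finally,
$p(0)=q(0)-2u'(0)=q(0)-2t$. Substituting these values into \eqref{rdef2}, we obtain
$\Psi(p)=\Psi(q)+t\xi_{n,c}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (ii)]
We begin with two observations. First, the set $\cD$ of all finite sums
$\sum_{n\le k}t_n\xi_{n,c_n}$ is dense in $\cY_0$. Indeed, for any finite sequences $t$ and $\sigma$,
the closure of $\cD$ contains $\sum t_n\xi_{n,0}+(0,0,\sigma)$: perturb the vanishing $t_n$,
$n\le k$, and take $c_n=\sigma_n/t_n$. So the closure contains $\{(t,-2t(1))\}\times\ell^2_{3/4}$,
and Lemma \ref{space} (iii) applies. Second, $\rho^D(q)\in\ell^2_{3/4}\subset\cH_0$, whence
\begin{equation}\label{omega}
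\omega(\mu^D(q))=\omega(\hat q^D).
\end{equation}
By Lemmas \ref{linear} and \ref{space} (ii), this is a nonzero linear functional of $q$.

\smallskip\noindent{\bf 1. Uniqueness.} By \eqref{rdef}, $\Psi(q)$ determines all $\la_{2n+1}$ and
$s_n$. By Lemma \ref{product} it determines $\psi_+(0,\cdot,q)$, and then by \eqref{norm} it
determines the spectral measure of $T_D$. So $\Psi$ is injective by (U).

\smallskip\noindent{\bf 2. Analyticity.} This follows from \eqref{split}, Theorem \ref{eigen} (i)
and Lemma \ref{norming}.

\smallskip\noindent{\bf 3. Local isomorphism.} The first term of \eqref{split}, $q\mapsto L\hat q$,
is a linear isomorphism of $\bH_+$ onto $\cY$. The other two terms have compact derivatives, because
the embedding $\ell^2_{4/5}\subset\ell^2_{3/4}$ is compact. So $d_q\Psi$ is a Fredholm operator of
index zero. In particular, its range is closed. By Lemma \ref{darboux},
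$$
\xi_{n,c}=\frac{\Psi(p_t)-\Psi(q)}t=d_q\Psi\Bigl(\frac{p_t-q}t\Bigr)+O(t),\qquad t\to0 .
$$
Hence the range contains every $\xi_{n,c}$, and therefore the hyperplane $\cY_0$. By \eqref{omega}
it is not contained in $\cY_0$. Thus $d_q\Psi$ is onto, and so it is invertible. By the analytic
inverse function theorem, $\Psi$ is a local real-analytic isomorphism.

\smallskip\noindent{\bf 4. Surjectivity.} Let $y^*\in\cS_D\times\R\times\ell^2_{3/4}$. The set
$y^*-\Psi(\bH_+)$ is open by step 3, and it meets $\cY_0$ by \eqref{omega}. So it meets $\cD$. This
means that
$$
y^*=\Psi(q)+\sum_{n\le k}t_n\xi_{n,c_n}
$$
for some $q\in\bH_+$. We add these terms one at a time by means of Lemma \ref{darboux}. We first
take those with $t_n<0$, in increasing order of $n$, and then those with $t_n>0$, in decreasing
order. When an eigenvalue is lowered, its left neighbor is at or below its final position. When an
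eigenvalue is raised, its right neighbor is at its final position. The final positions increase
strictly, so every move is admissible. After the last move we have a potential $p$ with
$\Psi(p)=y^*$.
\end{proof}

\appendix
\section{Appendix}

\noindent{\bf A.1 Solutions at infinity.} We use the following facts about the Weber function
\cite[Ch.~8]{B}. The functions $\psi_+^0$ and $(\psi_+^0)'$ are entire in $\la$, and
\begin{equation}\label{w}
w(\la)=\frac{2^{(\la+3)/4}}{\sqrt\pi}\,\Gamma\Bigl(\frac{\la+3}4\Bigr)\sin\frac{\pi(\la-1)}4 .
\end{equation}
Uniformly for bounded $\la$, we have $\psi_+^0\ne0$ for large $x$ and
$(\psi_+^0)'/\psi_+^0=-x+O(1/x)$.

\begin{lemma}\label{infinity}
(i) Equation \eqref{eq} has a solution $\psi_+$ such that $\psi_+(x)$ and $\psi_+'(x)$ are analytic
in $(\la,q)\in\C\times\bH_{+\C}$, and $U=\psi_+/\psi_+^0$ satisfies $U-1,\,U'=O(1/x)$ as
$x\to\infty$, uniformly on bounded sets. In particular, $\psi_+'/\psi_+=-x+O(1/x)$.\\
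(ii) Let $\la,q$ be real, and let $y$ be a real solution with $k=\{\psi_+,y\}\ne0$. Then
$$
y\psi_+=\frac k{2x}\bigl(1+O(x^{-2})\bigr),\qquad \frac{y'}y=x+O(1/x),
$$
uniformly while $\la$, $q$, $y(0)$, $y'(0)$ and $1/k$ stay bounded. In particular, the condition
$\psi_+/\psi_+^0\to1$ determines $\psi_+$.
\end{lemma}

\begin{proof}
(i) Put $Q(s,t)=(\psi_+^0(t)/\psi_+^0(s))^2$. If $x_0$ is large, then $|Q(s,t)|\le e^{-t(t-s)/2}$ for
$t\ge s\ge x_0$. The function $\psi_+^0U$ solves \eqref{eq} on $[x_0,\infty)$ provided that
$$
U(x)=1+\int_x^\infty\Bigl(\int_x^tQ(s,t)\,ds\Bigr)q(t)U(t)\,dt .
$$
The inner integral is at most $2/t$ in modulus, and $q\in L^1$. So the iterations converge uniformly
to a bounded solution $U=1+O(1/x)$, analytic in $(\la,q)$. Since $q$ is bounded,
$U'(x)=-\int_x^\infty Q(x,t)q(t)U(t)\,dt=O(1/x)$. We continue $\psi_+$ to $[0,x_0]$ as a solution of
\eqref{eq}.

(ii) By (i), for $x\ge x_0$ and $x_0$ large,
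$$
\bigl(\psi_+^{-2}/(2x)\bigr)'=\psi_+^{-2}\bigl(1+O(x^{-2})\bigr),\qquad
\bigl(\psi_+^{-2}/x^3\bigr)'\ge\psi_+^{-2}/x^2 .
$$
Hence $\int_{x_0}^x\psi_+^{-2}=(2x)^{-1}\psi_+^{-2}(x)(1+O(x^{-2}))$. The constants of integration
are absorbed in the error, because $\psi_+$ decays faster than any power. Now use
$(y/\psi_+)'=k\psi_+^{-2}$ and $y'/y=\psi_+'/\psi_++k/(y\psi_+)$.
\end{proof}

For real $q$, $\la$ and $z$, Green's formula gives
\begin{equation}\label{green}
\begin{aligned}
\{\vp(\cdot,z),\vp(\cdot,\la)\}(x)&=(z-\la)\int_0^x\vp(\cdot,z)\vp(\cdot,\la),\\
\{\psi_+(\cdot,z),\psi_+(\cdot,\la)\}(x)&=-(z-\la)\int_x^\infty\psi_+(\cdot,z)\psi_+(\cdot,\la).
\end{aligned}
\end{equation}
Dividing by $z-\la$ and letting $z\to\la$, we get
\begin{equation}\label{green2}
\{\dot\vp,\vp\}(x)=\int_0^x\vp^2,\qquad \{\dot\psi_+,\psi_+\}(x)=-\int_x^\infty\psi_+^2 .
\end{equation}
At $\la=\la_{2n+1}$ we have $\psi_+(0)=0$ and $\vp=\psi_+/\psi_+'(0)$. So the last identity at $x=0$
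yields
\begin{equation}\label{norm}
\|\vp(\cdot,\la_{2n+1})\|^2_{L^2(\R_+)}=e^{s_n}\,|\dot\psi_+(0,\la_{2n+1})| .
\end{equation}

\medskip\noindent{\bf A.2 The product formula.}

\begin{lemma}\label{product}
For $q\in\bH_+$ and $\la\in\C$,
$$
\psi_+(0,\la,q)=\psi_+^0(0,\la)\prod_{m\ge0}\frac{\la-\la_{2m+1}(q)}{\la-\la^0_{2m+1}},\qquad
\psi_+'(0,\la,q)=w(\la)\prod_{m\ge0}\frac{\la-\la_{2m}(q)}{\la-\la^0_{2m}} .
$$
\end{lemma}

\begin{proof}
The products converge, since $\mu_n=O(n^{-1/2})$ by Theorem \ref{eigen}. Their poles are cancelled
by the zeros of the factors in front. So both sides are entire, and we may assume that
$\la<-\sup|q|$.

Consider the potentials $tq$, $0\le t\le1$, with the Dirichlet or the Neumann condition. Let $y$ be
the solution with Cauchy data $(0,1)$ or $(-1,0)$ at the origin, respectively. Then
$k(t)=\{\psi_+,y\}$ is $\psi_+(0,\la,tq)$ or $\psi_+'(0,\la,tq)$, and it does not vanish. The
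function $\eta=\partial_t\psi_+$ satisfies
$$
\{\eta,y\}'=-q\psi_+y,\qquad \{\eta,y\}(0)=\partial_tk .
$$
For large $x$ we have $\eta=\zeta\psi_+$ with $\zeta=\partial_tU/U$. Lemma \ref{infinity} (i) and
Cauchy's estimates in $t$ give $\zeta,\zeta'=O(1/x)$. By Lemma \ref{infinity} (ii), $y\psi_+$ is
bounded uniformly in $t$. Hence $\{\eta,y\}=\zeta k-\zeta'y\psi_+\to0$ as $x\to\infty$, and
$$
\partial_t\log|k|=\int_0^\infty q\,\frac{y\psi_+}k\,dx .
$$

Here $y\psi_+/k$ is the diagonal of the Green function, which is the reproducing kernel of the form
domain. It therefore equals $\sum_m\phi_m^2/(z_m-\la)$, where $z_m(t)$ and $\phi_m$ are the
eigenvalues and the normalized eigenfunctions of our problem on $\R_+$. Also
$\partial_tz_m=(q,\phi_m^2)_+$. Since $q\in L^1$ and the series has nonnegative terms and a bounded
sum, Fubini's theorem gives
$$
\log\frac{k(1)}{k(0)}=\sum_m\int_0^1\frac{\partial_tz_m}{z_m-\la}\,dt
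=\sum_m\log\frac{z_m(1)-\la}{z_m(0)-\la}.
$$
This is the assertion.
\end{proof}

\end{document}
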